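\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathbb{K}}

\title{Minimum vertex cuts and the freeness of Weyl subarrangements of type $B_{\ell}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Signed graphs encode the subarrangements of the Weyl arrangement of type $B_{\ell}$.
Suppose that every negative edge is parallel to a positive edge and that every vertex has a loop.
Suyama, Torielli, and Tsujie showed that the arrangement is then free exactly when the graph is balanced chordal.
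We give a short elementary proof of their theorem.
The graph is split along a vertex cut of minimum size, and logarithmic derivations are extended across the cut by Newton interpolation.
\end{abstract}

\section{Introduction}\label{sec:introduction}
Fix a field $\K$ of characteristic different from $2$.
By an \textbf{arrangement} we mean a finite set of linear hyperplanes in $\K^{\ell}$.
It is \textbf{free} when its logarithmic derivations form a free module (see Section~\ref{sec:arrangements}).
In type $A$, Weyl subarrangements correspond to simple graphs, and by a theorem of Stanley the free ones correspond to chordal graphs (see \cite[Theorem 3.3]{ER}).
In type $B$, simple graphs are replaced by signed graphs.

\begin{definition}
A \textbf{signed graph} $G=(G^{+},G^{-})$ consists of two simple graphs with a common vertex set $V_{G}$.
The edges of $G^{+}$ are \textbf{positive} and have sign $+1$.
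The edges of $G^{-}$ are \textbf{negative} and have sign $-1$.
For $V_{G}=\{1,\dots,\ell\}$ and a \textbf{loop set} $L\subseteq V_{G}$, the \textbf{signed-graphic arrangement} $\A(G^{+},G^{-},L)$ consists of the hyperplanes
\[
\{x_{u}-\varepsilon x_{v}=0\}\quad(uv\text{ an edge of sign }\varepsilon)
\qquad\text{and}\qquad
\{x_{v}=0\}\quad(v\in L).
\]
\end{definition}

The sign of a path or a cycle is the product of the signs of its edges, and a cycle of sign $+1$ is \textbf{balanced}.
A \textbf{balanced chord} of a balanced cycle is an edge which joins two non-consecutive vertices of the cycle and divides it into two balanced cycles.
Such a chord has the same sign as each of the two arcs between its endvertices.
We call $G$ \textbf{balanced chordal} when each balanced cycle with four or more vertices has a balanced chord.
This property passes to induced subgraphs, and it implies that $G^{+}$ is chordal.

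Edelman and Reiner \cite{ER} determined the free signed-graphic arrangements with $G^{+}$ complete.
Our aim is a short proof of the following theorem, in which $G^{+}$ need not be complete.

\begin{theorem}[Suyama--Torielli--Tsujie {\cite[Theorem 1.4]{STT}}]\label{main}
For a signed graph $G=(G^{+},G^{-})$ with $G^{+}\supseteq G^{-}$, the three conditions below are equivalent.
\begin{enumerate}[(1)]
\item $G$ is balanced chordal.
\item $\A(G^{+},G^{-},V_{G})$ is free.
\item There is a loop set $L\subseteq V_{G}$ for which $\A(G^{+},G^{-},L)$ is free.
\end{enumerate}
\end{theorem}

The difficulty lies in $(1)\Rightarrow(2)$, and its proof in \cite{STT} has two parts.
The first combines Ibarra's clique-separator graphs \cite{Ibarra}, Menger's theorem, and results of \cite{ER} to find a signed-simplicial vertex or a separator inducing a complete signed graph.
The second uses chromatic polynomials and contractions to find an edge to which Abe's division theorem \cite{Abe} applies.
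Tsujie \cite{Tsujie} later extended the second part to modular joins of matroids, again using the division theorem.
Torielli and Tsujie \cite{TT} built on \cite{STT} to treat all signed graphs with a loop at each vertex.

We replace both parts.
On the combinatorial side, we take a vertex cut of $G^{+}$ which is smallest among \emph{all} vertex cuts.
One shortest-cycle argument then controls the negative edges on one side of the cut (Lemma~\ref{cut}).
On the algebraic side, a single interpolation polynomial extends a derivation over that whole side (Lemma~\ref{extension}).
Freeness follows by splitting exact sequences.
The only results quoted without proof are the textbook facts in Propositions~\ref{standard}, \ref{projective}, and \ref{two edges}.

Several ingredients have precedents.
Lemma~\ref{necessary} is \cite[Lemma 4.7]{STT}, proved by the same localization argument, and Lemma~\ref{clique} is a direct form of \cite[Proposition 6.2 and Corollary 6.4]{STT}.
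Joining two paths across a separator is an idea of Dirac \cite{Dirac}, used for signed graphs in \cite[Lemma 6.6]{STT}.
We view derivations as generalized splines \cite{GTV}, as DiPasquale \cite{DiPasquale} did for graphic arrangements.
Interpolation on complete graphs is familiar in that setting (cf.\ \cite{GZ}).
Wang and Guo \cite{WG}, following M\"uhlherr, construct generators from separators in the case $G^{+}=G^{-}$.
A splitting like ours appears in the work of Liang and Wang \cite{LW}, who deduce it from freeness.

Sections~\ref{sec:arrangements} and \ref{sec:simple} collect the facts that we need on arrangements and on simple graphs.
Section~\ref{sec:signed} contains the necessary condition and the extension lemma.
Section~\ref{sec:proof} completes the proof of Theorem~\ref{main}, and Section~\ref{sec:remarks} comments on exponents and loop sets.

\section{Review of free arrangements}\label{sec:arrangements}
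Put $S\coloneqq\K[x_{1},\dots,x_{\ell}]$ and $\partial_{v}\coloneqq\partial/\partial x_{v}$.
Choose a defining linear form $\alpha_{H}$ for each hyperplane $H$ of an arrangement $\A$.
The \textbf{module of logarithmic derivations} is
\[
D(\A)\coloneqq\Bigl\{\theta\in\bigoplus_{v=1}^{\ell}S\partial_{v}\Bigm| \alpha_{H}\text{ divides }\theta(\alpha_{H})\text{ for all }H\in\A\Bigr\}.
\]
It is graded by the degree of the coefficients.
If it is free, then the degrees of a homogeneous basis are the \textbf{exponents} of $\A$.

\begin{proposition}[{\cite[Theorem 4.37, Propositions 4.26 and 4.28]{OT}}]\label{standard}
Let $\A$ be a free arrangement.
\begin{enumerate}[(1)]
\item For each intersection $X$ of hyperplanes of $\A$, the \textbf{localization} $\{H\in\A\mid H\supseteq X\}$ is free.
\item The exponents of $\A$ add up to $|\A|$.
\item The \textbf{essentialization} of $\A$, that is, the arrangement induced in $\K^{\ell}/\bigcap_{H\in\A}H$, is free.
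\end{enumerate}
\end{proposition}

\begin{proposition}[{\cite[Theorem 19.2]{Eisenbud}}]\label{projective}
A finitely generated graded $S$-module which is projective is free.
\end{proposition}

\section{Preliminaries on vertex cuts}\label{sec:simple}
For a simple or signed graph $\Gamma$ and a vertex set $W$, we write $\Gamma[W]$ and $\Gamma\setminus W$ for the subgraphs induced by $W$ and by its complement.
Connected components are identified with their vertex sets.
A \textbf{clique} of a simple graph $\Gamma$ is a set of pairwise adjacent vertices, and a \textbf{vertex cut} is a set $T$ for which $\Gamma\setminus T$ has at least two components.
Both may be empty.
Every non-complete graph has a vertex cut, and one of least cardinality is a \textbf{minimum vertex cut}.

\begin{proposition}[{\cite[Corollary 3.2.2]{BM}}]\label{two edges}
If a simple graph has at least three vertices and no vertex cut of size at most one, then any two of its edges lie on a common cycle.
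\end{proposition}

The first part of the next lemma is due to Dirac \cite{Dirac}.

\begin{lemma}\label{paths}
Let $T$ be a minimum vertex cut of a chordal graph $\Gamma$.
\begin{enumerate}[(1)]
\item $T$ is a clique.
\item Let $A$ be a component of $\Gamma\setminus T$, let $u,w\in T$ be distinct, and let $e\neq uw$ be an edge of $\Gamma[A\cup\{u,w\}]$.
Then $e$ lies on a path from $w$ to $u$ whose internal vertices belong to $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By minimality, each vertex of $T$ has a neighbor in each component of $\Gamma\setminus T$.
If two vertices of $T$ were non-adjacent, then shortest paths joining them through two different components would form a chordless cycle of length at least four.

(2) By minimality, $\Gamma\setminus(T\setminus\{u,w\})$ has no vertex cut of size at most one.
So it has a cycle through $e$ and $uw$, by Proposition~\ref{two edges}.
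Deleting $uw$ leaves a path from $w$ to $u$ whose internal vertices avoid $T$.
They lie in a single component of $\Gamma\setminus T$, which is $A$ because $e$ meets $A$.
\end{proof}

\section{Signed-graphic arrangements and their derivations}\label{sec:signed}

\subsection{A necessary condition for freeness}

\begin{lemma}\label{necessary}
If $\A(G^{+},G^{-},L)$ is free, then $G$ is balanced chordal.
\end{lemma}
\begin{proof}
Suppose that $C=v_{1}\dots v_{k}$ is a balanced cycle with $k\geq4$ and with no balanced chord.
Replacing $x_{v}$ by $-x_{v}$ reverses the signs of the edges at $v$, and it preserves freeness and the signs of all cycles.
So we may assume that all edges of $C$ are positive.
Then $C$ has no positive chord.
Hence the localization at $\{x_{v_{1}}=\dots=x_{v_{k}}\}$ is defined by the $k$ forms $\alpha_{i}=x_{v_{i}}-x_{v_{i+1}}$, where $v_{k+1}=v_{1}$.
Up to a scalar, their only linear relation is $\sum\alpha_{i}=0$.

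By Proposition~\ref{standard}, the essentialization of this localization is free, with $k-1$ exponents whose sum is $k$.
A logarithmic derivation of it of degree $0$ kills every $\alpha_{i}$, so it is zero.
One of degree $1$ sends $\alpha_{i}$ to $c_{i}\alpha_{i}$ with $c_{i}\in\K$ and $\sum c_{i}\alpha_{i}=0$, so all $c_{i}$ are equal.
Thus no exponent is $0$ and at most one is $1$.
This gives $k\geq1+2(k-2)$, contrary to $k\geq4$.
\end{proof}

\subsection{Extending derivations}
We keep the ring $S$ fixed when passing to induced subgraphs.
For a signed graph $G$ with $V_{G}\subseteq\{1,\dots,\ell\}$, put
\[
M(G)\coloneqq\bigl\{f\in S^{V_{G}}\bigm| x_{u}-\varepsilon x_{v}\text{ divides }f_{u}-f_{v}\text{ for every edge }uv\text{ of sign }\varepsilon\bigr\}.
\]
This is a finitely generated graded $S$-module.

\begin{proposition}\label{splines}
If $V_{G}=\{1,\dots,\ell\}$, then $M(G)\cong D(\A(G^{+},G^{-},V_{G}))$.
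\end{proposition}
\begin{proof}
A derivation $\theta$ is logarithmic along all coordinate hyperplanes exactly when $\theta=\sum_{v}x_{v}f_{v}\partial_{v}$ with $f_{v}\in S$.
In that case $\theta(x_{u}-\varepsilon x_{v})\equiv x_{u}(f_{u}-f_{v})$ modulo $x_{u}-\varepsilon x_{v}$.
So the remaining conditions on $\theta$ say that $f\in M(G)$.
\end{proof}

\begin{lemma}[Newton interpolation]\label{Newton}
Let $Y\subseteq\{\pm x_{1},\dots,\pm x_{\ell}\}$, and let $g\colon Y\to S$ be a map such that $y-z$ divides $g(y)-g(z)$ for all distinct $y,z\in Y$.
Then some $p\in S[t]$ satisfies $p(y)=g(y)$ for all $y\in Y$.
\end{lemma}
\begin{proof}
For $Y=\varnothing$, take $p=0$.
Otherwise fix $y\in Y$ and, by induction, take $q\in S[t]$ agreeing with $g$ on $Z\coloneqq Y\setminus\{y\}$.
For $z\in Z$ we have $g(y)-q(y)\equiv g(z)-q(z)=0$ modulo $y-z$.
The linear forms $y-z$ $(z\in Z)$ are pairwise non-proportional, so $g(y)-q(y)=c\prod_{z\in Z}(y-z)$ for some $c\in S$.
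Take $p\coloneqq q+c\prod_{z\in Z}(t-z)$.
\end{proof}

For a clique $T$ of $G^{+}$, let $T^{*}$ be the set of vertices of $T$ which are joined by a negative edge to every other vertex of $T$.

\begin{definition}\label{admissible}
Let $A,T\subseteq V_{G}$ be disjoint, with $A\neq\varnothing$.
The pair $(A,T)$ is \textbf{admissible} if $T$ is a clique of $G^{+}$, every edge meeting $A$ lies in $G[A\cup T]$, and at least one of the following holds:
\begin{enumerate}[(a)]
\item Every negative edge meeting $A$ has an endvertex in $T^{*}$.
\item $T^{*}=T$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{extension}
If $(A,T)$ is admissible, then the map $M(G)\to M(G\setminus A)$ which forgets the entries indexed by $A$ is surjective.
\end{lemma}
\begin{proof}
Let $f\in M(G\setminus A)$.
Put $g(x_{v})\coloneqq f_{v}$ for $v\in T$ and $g(-x_{v})\coloneqq f_{v}$ for $v\in T^{*}$.
The hypothesis of Lemma~\ref{Newton} is trivial for a pair $x_{v},-x_{v}$.
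For $u\neq v$, it holds for the pairs $x_{u},x_{v}$ and $-x_{u},-x_{v}$ because $uv$ is a positive edge.
It holds for the pair $x_{u},-x_{v}$ because $v\in T^{*}$, so that $uv$ is a negative edge.
Let $p\in S[t]$ interpolate $g$.
In case (b), the even polynomial $(p(t)+p(-t))/2$ also interpolates $g$, and we use it in place of $p$.

Define $f_{a}\coloneqq p(x_{a})$ for $a\in A$.
Let $av$ be an edge of sign $\varepsilon$ with $a\in A$.
Then $v\in A\cup T$, so $f_{v}=p(x_{v})$.
If $\varepsilon=-1$, then $v\in T^{*}$ or $p$ is even, so also $f_{v}=p(-x_{v})$.
For either sign, $f_{a}-f_{v}=p(x_{a})-p(\varepsilon x_{v})$, which is divisible by $x_{a}-\varepsilon x_{v}$.
Hence the extended tuple belongs to $M(G)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

\subsection{Lemmas}
Throughout this subsection, $G$ is balanced chordal and $G^{+}\supseteq G^{-}$.

\begin{lemma}\label{clique}
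Let $T$ be a non-empty clique of $G^{+}$, and let $w$ be a vertex of minimum degree in $G^{-}[T]$.
Then every neighbor of $w$ in $G^{-}[T]$ belongs to $T^{*}$.
\end{lemma}
\begin{proof}
Otherwise there are distinct $c,z\in T\setminus\{w\}$ such that $wc$ is a negative edge and $cz$ is not.
In $G^{-}[T]$, the vertex $z$ has at least as many neighbors outside $\{w,z\}$ as $w$ has.
So there is $d\in T\setminus\{w,z,c\}$ such that $zd$ is a negative edge and $wd$ is not.
The cycle $w,c,d,z$ with successive signs $-,+,-,+$ is balanced.
A balanced chord of it would be a negative edge $wd$ or $cz$, and neither exists.
This is a contradiction.
\end{proof}

\begin{lemma}\label{cut}
Let $T$ be a minimum vertex cut of $G^{+}$.
Then $(A,T)$ is admissible for some component $A$ of $G^{+}\setminus T$.
\end{lemma}
\begin{proof}
By Lemma~\ref{paths}(1), $T$ is a clique of $G^{+}$.
Since $G^{+}\supseteq G^{-}$, no edge of $G$ joins two different components of $G^{+}\setminus T$.
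If $T^{*}=T$, then any component will do.
So assume that $U\coloneqq T\setminus T^{*}$ is non-empty, in which case $|U|\geq2$.
Let $w$ have minimum degree in $G^{-}[T]$.
Then $w\in U$, and by Lemma~\ref{clique} no negative edge joins $w$ to a vertex of $U$.

For a component $A$, an \textbf{$A$-path} is a path of sign $-1$ from $w$ to a vertex of $U\setminus\{w\}$ with all internal vertices in $A$.
By the choice of $w$, it has at least one internal vertex.

If $A$ violates condition (a) of Definition~\ref{admissible}, then an $A$-path exists.
Indeed, some negative edge $e$ has one endvertex in $A$ and the other in $A\cup U$.
Choose $u\in U\setminus\{w\}$ so that both endvertices lie in $A\cup\{u,w\}$.
Lemma~\ref{paths}(2) gives a path in $G^{+}$ from $w$ to $u$, with internal vertices in $A$, through the positive edge parallel to $e$.
Replacing that edge by $e$ gives an $A$-path.

Suppose that two different components $A,A'$ both violate (a).
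Take an $A$-path $P$ ending at $u$ and an $A'$-path $P'$ ending at $u'$.
Together with the positive edge $uu'$ if $u\neq u'$, they form a balanced cycle $C$ of length at least four.
Choose $P,P'$ so that $C$ is as short as possible, and let $h$ be a balanced chord of $C$.

No edge joins $A$ to $A'$, so by symmetry we may assume that $h$ does not meet $A'$.
Both endvertices of $h$ then lie on the path $Q$ from $w$ to $u'$ which consists of $P$, followed by the positive edge $uu'$ if $u\neq u'$.
Replace the part of $Q$ between these endvertices by $h$.
This shortens $Q$ and preserves its sign $-1$.
The new path is either an $A$-path ending at $u'$, or an $A$-path ending at $u$ followed by the positive edge $uu'$.
In both cases this $A$-path and $P'$ give a cycle shorter than $C$, a contradiction.

Hence at most one component violates (a).
Since there are at least two components, one of them satisfies (a).
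\end{proof}

\begin{example}
In Lemma~\ref{cut}, it is not enough for $T$ to be smallest among the sets separating two given vertices.
Let $G^{+}$ consist of two triangles $auw$, $buw$ and two pendant edges $aa'$, $bb'$, and let the negative edges be $aa'$ and $bb'$.
Then $G$ is balanced chordal, and $T=\{u,w\}$ is the smallest set separating $a$ from $b$.
Neither component of $G^{+}\setminus T$ forms an admissible pair with $T$.
\end{example}

\subsection{The induction}
\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$
By Proposition~\ref{splines}, it suffices to show that $M(G)$ is free for every balanced chordal $G$ with $G^{+}\supseteq G^{-}$ and $V_{G}\subseteq\{1,\dots,\ell\}$.
We use induction on $|V_{G}|$, starting from $M(G)=0$ for $V_{G}=\varnothing$.

Let $V_{G}\neq\varnothing$.
If $G^{+}$ is complete, take a vertex $w$ of minimum degree in $G^{-}$.
Then $(A,T)\coloneqq(\{w\},V_{G}\setminus\{w\})$ is admissible, by Lemma~\ref{clique} applied to the clique $V_{G}$.
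If $G^{+}$ is not complete, take the admissible pair $(A,T)$ given by Lemma~\ref{cut}.
In both cases, Lemma~\ref{extension} gives an exact sequence
\[
0\longrightarrow N\longrightarrow M(G)\longrightarrow M(G\setminus A)\longrightarrow0,
\]
where $N$ consists of the elements of $M(G)$ which vanish outside $A$.
By induction, $M(G\setminus A)$ is free, so $M(G)\cong N\oplus M(G\setminus A)$.
By Proposition~\ref{projective}, it remains to show that $N$ is projective.

If $G^{+}$ is complete, then $f\mapsto f_{w}$ identifies $N$ with the ideal generated by $\prod(x_{w}-\varepsilon x_{v})$, the product being taken over the edges $wv$ with their signs $\varepsilon$.
Thus $N\cong S$.

If $G^{+}$ is not complete, then $A\cup T\neq V_{G}$.
The graph $G[A\cup T]$ contains all edges meeting $A$, and $(A,T)$ is admissible in it.
So Lemma~\ref{extension} gives a second exact sequence with the same kernel:
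\[
0\longrightarrow N\longrightarrow M(G[A\cup T])\longrightarrow M(G[T])\longrightarrow0.
\]
Both $M(G[A\cup T])$ and $M(G[T])$ are free by induction.
Hence this sequence splits, and $N$ is projective.

$(2)\Rightarrow(3)$ Take $L=V_{G}$.

$(3)\Rightarrow(1)$ This is Lemma~\ref{necessary}.
\end{proof}

\section{Remarks and open problems}\label{sec:remarks}
The paper \cite{STT} ends with two problems.
One asks for a graphical interpretation of the exponents.
For the graphs in Theorem~\ref{main} with all loops, the proof gives a recursion.
Write $\exp(G)$ for the multiset of exponents of $\A(G^{+},G^{-},V_{G})$ in $\K^{V_{G}}$.
The exact sequences above are graded.
So when $G^{+}$ is complete, $\exp(G)$ is obtained from $\exp(G\setminus\{w\})$ by adding the element $1+\deg_{G^{+}}(w)+\deg_{G^{-}}(w)$.
Otherwise
\[
\exp(G)\uplus\exp(G[T])=\exp(G[A\cup T])\uplus\exp(G\setminus A).
\]
When $T^{*}=T$, this agrees with the gluing formula for chromatic polynomials in \cite{STT}.

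The other problem asks which loop sets $L$ make $\A(G^{+},G^{-},L)$ free.
Our method does not settle it, since Proposition~\ref{splines} needs all coordinate hyperplanes.
Finally, as noted in \cite{TT}, the argument of \cite{STT} also yields divisional freeness.
That property is not part of Theorem~\ref{main}, and we do not reprove it.

\end{document}
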